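\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{A path's worth of randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a random tournament, each edge of a graph is a match decided by a biased coin. The mean score sequence records how many wins each team expects. Kolesnik and Sanchez (2020) proved that every such sequence arises from a tournament whose random matches form a forest.

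We show that, on the complete graph $K_n$, one Hamiltonian path is enough. At least $2^{n-2}$ different paths can be used, and this is sharp. On any graph, we bound the degrees in the forest to within one of the best possible. The result for $K_n$ extends to all crystallographic root systems, with simple systems in place of paths. Finally, we determine the signed graphs for which the forest theorem holds, and those for which Landau's Theorem holds. The latter answers a question of Kolesnik and Sanchez.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

Consider $n$ teams at the vertices of a simple graph $G$ on $[n]$, where two teams meet once if they are adjacent. A {\it random tournament} on $G$ specifies, for each edge $ij$, the probability $p_{ij}=1-p_{ji}$ that $i$ beats $j$. Its {\it mean score sequence} $x$ has entries $x_i=\sum_j p_{ij}$, and we say that the tournament {\it realizes} $x$. A match is {\it random} if $0<p_{ij}<1$, and {\it deterministic} otherwise. If all matches are deterministic, then $x$ is called a {\it score sequence}.

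For $G=K_n$, score sequences were described by Landau \cite{Lan53} and mean score sequences by Moon \cite{M63}. Hakimi \cite{H65} treated score sequences on general graphs. Kolesnik and Sanchez \cite{KS} gave a geometric account of these results, in which the mean score sequences are the points of the graphic zonotope of $G$. From a tiling of this zonotope \cite{S91}, they deduced that a ``forest's worth of randomness'' is always enough.

\begin{thm}[Forest Theorem \cite{KS}]\label{T_forest}
Every mean score sequence $x$ on $G$ has a realization whose random matches form a forest. If $x\in\Z^n$, then it has a realization with no random matches.
\end{thm}

Later work has moved to other root systems. In \cite{KS2}, Moon's Theorem is extended to signed graphs, and Landau's Theorem to those that are balanced once their half-edges are removed. The question of exactly which signed graphs of type $B_n$ satisfy Landau's Theorem is left open there \cite[Problem 3.8(2)]{KS2}. Kolesnik, Mitchell and Przyby{\l}owski \cite{KMP} proved Landau's Theorem for the complete signed graphs of types $B_n$, $C_n$ and $D_n$. These results build on the second half of Theorem \ref{T_forest}. To our knowledge, the first half has not been improved.

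The number of edges in the forest cannot be reduced, for reasons of dimension. Our aim is to control its shape. Every spanning tree occurs in the tiling used in \cite{KS}, so on $K_n$ that proof can leave a single team with $n-1$ random matches. We show that no team needs more than two. In fact, the random matches can be confined to a Hamiltonian path that starts at any given team (Corollary \ref{C_path}), and the least possible number of suitable paths is exactly $2^{n-2}$ (Corollary \ref{C_count}). For an arbitrary graph, we find the exact number of random matches that each team can be forced to play, and show that all teams can be kept within one of these numbers at once (Theorem \ref{T_graph}).

Directed Hamiltonian paths are the simple systems of the root system $A_{n-1}$. Our main result (Theorem \ref{T_main}) is that, in every crystallographic root system, the random matches can be confined to a simple system. The proof is uniform and includes the exceptional types. In place of a tiling, it uses a covering of the zonotope by overlapping parallelepipeds. We end by classifying the signed graphs to which each half of Theorem \ref{T_forest} extends (Theorem \ref{T_signed}), which answers the question above.

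For a set of vectors $B$, we write $\R B$, $\Z B$ and $\cone(B)$ for the sets of its real, integer and non-negative real linear combinations.

\section{From forests to paths}\label{S_graph}

Different components of $G$ can be handled separately, so suppose that $G$ is connected. Let $a_i$ be the largest number of opponents of team $i$ no two of which play each other. Thus $a_i$ is the number of edges in a largest induced star centered at $i$.

\begin{thm}\label{T_graph}
Let $x$ be a mean score sequence on a connected graph $G$, and let $o$ be any team. There is a spanning tree $T$, rooted at $o$, such that $x$ has a realization that is deterministic outside of $T$, and no two vertices with the same parent in $T$ are adjacent in $G$. In particular,
\[
\deg_T(o)\le a_o\qquad\text{and}\qquad \deg_T(i)\le a_i+1\quad\text{for all } i.
\]
On the other hand, for each team $i$ there is a mean score sequence all of whose realizations give $i$ at least $a_i$ random matches.
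\end{thm}

For example, three random matches per team are enough on any claw-free graph. On $K_n$ each vertex of $T$ has at most one child, so $T$ is a path.

\begin{corollary}[Path Theorem]\label{C_path}
For every mean score sequence $x$ on $K_n$ and every team $o$, some realization of $x$ is deterministic outside of a Hamiltonian path that starts at $o$.
\end{corollary}

The proof rests on two lemmas. They will be used again for root systems, so we state them for general sets of vectors, with scores centered as in \cite{KS2}.

\begin{defn}
A {\it schedule} is a finite set $S=-S$ of non-zero vectors in a Euclidean space $V$. Its {\it matches} are the pairs $\pm\alpha$. A {\it random tournament} $p$ on $S$ consists of numbers $p_\alpha=1-p_{-\alpha}\in[0,1]$ for $\alpha\in S$. It {\it realizes} the point
\begin{equation}\label{E_x}
x(p)=\sum_{\alpha\in S^+}(p_\alpha-1/2)\,\alpha,
\end{equation}
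where $S^+$ contains one vector from each match. A set $B\subset S$ {\it carries} $x$ if some realization of $x$ has $p_\alpha\in\{0,1\}$ for all $\alpha\notin B\cup -B$.
\end{defn}

The sum \eqref{E_x} does not depend on the choice of $S^+$, and its possible values form the zonotope
\[
Z_S=\sum_{\alpha\in S^+}[-\alpha/2,\alpha/2].
\]
Whenever we change $p_\alpha$, it is understood that $p_{-\alpha}$ changes with it. Raising $p_\alpha$ by $t$ then adds $t\alpha$ to $x(p)$. A graph $G$ corresponds to the schedule $\{\pm(e_i-e_j):ij\in E(G)\}$, with $p_{e_i-e_j}=p_{ij}$. In this case $x(p)$ is the mean score sequence minus half the degree sequence, and we identify the two.

The first lemma simplifies a carrying set, one triangle at a time. The move is a fractional form of the familiar reversal of cyclic triangles (see, e.g., \cite{BL84}). Its effect on the set is an {\it inflation}, as in Ovsienko's reduction of positive quadratic forms to Dynkin diagrams \cite{O78,BP99}, and we borrow the termination argument from that setting. Here the probabilities dictate which of two inflations takes place, but either one makes progress.

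\begin{lemma}\label{L_inflate}
Suppose that a linearly independent set $B\subset S$ carries $x$. Then $x$ is carried by a linearly independent set $\Delta\subset S$ such that
\[
\Z\Delta=\Z B,\qquad \cone(B)\subset\cone(\Delta),\qquad
\alpha-\beta\notin S\quad\text{for all }\alpha,\beta\in\Delta.
\]
\end{lemma}

\begin{proof}
Let $p$ be a realization of $x$ that is deterministic outside of $B\cup-B$. Suppose that $\gamma=\alpha-\beta\in S$ for some $\alpha,\beta\in B$. By independence, $\gamma\notin B\cup -B$, so this match is deterministic. Swapping $\alpha$ and $\beta$ if needed, we may assume that $p_\gamma=0$.

Put $t=\min\{p_\alpha,1-p_\beta\}$. Raise $p_\gamma$ and $p_\beta$ by $t$, and lower $p_\alpha$ by $t$. All probabilities stay in $[0,1]$, and $x(p)$ changes by $t(\gamma+\beta-\alpha)=0$. Now $p_\alpha=0$ or $p_\beta=1$, so $x$ is carried by one of the sets
\[
(B\setminus\{\alpha\})\cup\{\alpha-\beta\},\qquad
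(B\setminus\{\beta\})\cup\{\beta-\alpha\}.
\]
Each of them is a basis of the lattice $\Z B$. The cone of each contains $B$, and also an element of $S$ that is not in $\cone(B)$, namely $\alpha-\beta$ or $\beta-\alpha$. Replacing $B$ with the set that carries $x$ therefore increases $|S\cap\cone(B)|$. After finitely many such steps we reach the desired $\Delta$.
\end{proof}

The second lemma is the standard description of the faces of a zonotope. For a linear functional $\omega$, \eqref{E_x} gives
\begin{equation}\label{E_omega}
\omega(x(p))=\sum_{\alpha\in S:\ \omega(\alpha)>0}(p_\alpha-1/2)\,\omega(\alpha).
\end{equation}
Hence $x(p)$ maximizes $\omega$ on $Z_S$ if and only if $p_\alpha=1$ whenever $\omega(\alpha)>0$.

\begin{lemma}\label{L_face}
Let $L\subset V$ be a linear subspace. There is a deterministic tournament $q$ on $S\setminus L$ such that, for all $y\in Z_{S\cap L}$, the realizations of $x(q)+y$ on $S$ are exactly the realizations of $y$ on $S\cap L$, extended by $q$.
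\end{lemma}

\begin{proof}
Choose $\omega$ that vanishes on $L$ and at no point of $S\setminus L$, and let $q_\alpha=1$ when $\omega(\alpha)>0$. Then $x(q)+y$ maximizes $\omega$ on $Z_S$, so each of its realizations agrees with $q$ on $S\setminus L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_graph}]
By Theorem \ref{T_forest}, $x$ is carried by a forest, and so by a spanning tree. Choosing a sign for each edge of this tree gives a basis $B$ of the hyperplane of vectors with sum zero. Choose the signs so that $\cone(B)$ contains
\[
v=\sum_{i\ne o}(e_i-e_o).
\]
Let $\Delta$ be given by Lemma \ref{L_inflate}. It consists of $n-1$ independent vectors, so its edges form a spanning tree $T$. Root $T$ at $o$. For $i\neq o$, let $f(i)$ be the parent of $i$, and let $n_i\ge1$ be the number of vertices in the subtree rooted at $i$. Expanding each term of $v$ along its path to $o$, we get
\[
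v=\sum_{i\ne o}n_i\,(e_i-e_{f(i)}).
\]
Since $v\in\cone(\Delta)$ and all $n_i>0$, it follows that $\Delta=\{e_i-e_{f(i)}:i\ne o\}$. If $i$ and $j$ have the same parent, then $e_i-e_j$ is a difference of two elements of $\Delta$, so $ij$ is not an edge of $G$. In particular, each vertex $i$ has at most $a_i$ children, which gives the degree bounds.

For the last claim, take an induced star with center $i$ and $a_i$ edges, and let $L$ be the span of its edges. No other edge of $G$ lies in $L$. The edges of the star are linearly independent, so the only realization of $0$ on $S\cap L$ gives each of them probability $1/2$. By Lemma \ref{L_face}, they are all random in every realization of $x(q)$.
\end{proof}

\begin{remark}
The ``$+1$'' cannot be removed. Attach $a-1$ pendant edges to each vertex of a triangle, so that $\max_i a_i=a$. For generic $x$, the random matches of any realization contain a spanning tree, and every spanning tree of this graph has a vertex of degree $a+1$.

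It is classical that some spanning tree satisfies the degree bounds in Theorem \ref{T_graph}, since a depth-first search tree does (cf.\ \cite{JW90}). The theorem says that such a tree can be found among those that carry $x$.
\end{remark}

\section{From paths to simple systems}\label{S_roots}

Let $\Phi$ be a reduced crystallographic root system spanning a space $V$ of dimension $r\ge1$, and let $Q=\Z\Phi$ be the root lattice. Then $\Phi$ is a schedule, and $Z_\Phi$ is the {\it Coxeter permutahedron} \cite{ACEP}.

A {\it simple system} is a basis $\Delta\subset\Phi$ of $V$ in which the coordinates of every root are integers, either all non-negative or all non-positive. Roots of the first kind are {\it positive}, and the {\it height} of a root is the sum of its coordinates. We use the following facts from \cite[\S\S9--10]{Hum}. If $\alpha\ne\beta$ are roots and $\langle\alpha,\beta\rangle>0$, then $\alpha-\beta$ is a root. Every linear functional is non-negative on some simple system. A simple system is determined by its set of positive roots.

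\begin{thm}\label{T_main}
Every $x\in Z_\Phi$ is carried by a simple system. Moreover, at least $2^r$ simple systems carry $x$, and their cones cover $V$. Some $x\in Z_\Phi$ is carried by exactly $2^r$ simple systems.
\end{thm}

The schedule of $K_n$ is the root system $A_{n-1}$, which has $r=n-1$. Its simple systems are the sets $\{e_{w(k)}-e_{w(k+1)}:k<n\}$, for permutations $w$ of $[n]$. Each Hamiltonian path comes from two of them.

\begin{corollary}\label{C_count}
For $n\ge2$, every mean score sequence on $K_n$ is carried by at least $2^{n-2}$ Hamiltonian paths, and some mean score sequence is carried by exactly this many.
\end{corollary}

In type $A_{n-1}$, any $r$ independent roots form a basis of $Q$. This fails in the other irreducible types, and Lemma \ref{L_inflate} never changes the lattice. The main step in proving Theorem \ref{T_main} is therefore to show that some basis of $Q$ carries $x$. For this we need a well-known property of maximal parabolic subsystems, whose proof we include.

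\begin{lemma}\label{L_split}
Let $\omega$ be a linear functional with $\omega(Q)=\Z$, whose kernel is spanned by roots. Then every root $\gamma$ with $\omega(\gamma)\ge2$ is a sum of two roots on which $\omega$ is positive.
\end{lemma}

\begin{proof}
Take a simple system on which $\omega\ge0$. Any root in $\ker\omega$ is a combination of simple roots in $\ker\omega$, so these simple roots span $\ker\omega$. Hence exactly one simple root $\delta_0$ has $\omega(\delta_0)>0$, and $\omega(Q)=\Z$ forces $\omega(\delta_0)=1$.

The root $\gamma$ is positive, and we use induction on its height. Since $\langle\gamma,\gamma\rangle>0$, some simple root $\delta$ has $\langle\gamma,\delta\rangle>0$. If $\delta=\delta_0$, then $\gamma=\delta_0+(\gamma-\delta_0)$ is the required sum. Otherwise, the reflection $s_\delta$ preserves $\omega$ and lowers the height of $\gamma$. We decompose $s_\delta\gamma$ by induction, and reflect back.
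\end{proof}

Let $B\subset\Phi$ be a basis of the lattice $Q$. Fix deterministic outcomes for all matches outside of $B\cup-B$, and let the $p_\alpha$ with $\alpha\in B$ range over $[0,1]$. Then $x(p)$ ranges over an $r$-dimensional parallelepiped in $Z_\Phi$, which we call a {\it cell}. There are finitely many cells, and there is at least one, since a simple system is a basis of $Q$.

\begin{lemma}\label{L_cover}
The cells cover $Z_\Phi$. That is, every $x\in Z_\Phi$ is carried by a basis of $Q$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the cells, and suppose that $U\ne Z_\Phi$. Pick $y\in U$ that lies on no proper face of any cell. As $U$ is closed, the interior points of $Z_\Phi$ outside of $U$ form a non-empty open set. Pick $z$ in this set, avoiding the affine hull of $H\cup\{y\}$ for every face $H$ of a cell with $\dim H\le r-2$. Then the segment $[y,z]$ lies in the interior of $Z_\Phi$, and it meets no such face. Let $x$ be the point of $U\cap[y,z]$ closest to $z$, and put $d=z-y$. We will reach a contradiction by showing that $x+td\in U$ for all small $t>0$.

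Take a cell that contains $x$, with basis $B$. The point $x$ is not interior to this cell, so it is in the relative interior of a facet. Thus there is a $\beta\in B$ such that $x$ has a realization whose random matches are exactly those of $B_0=B\setminus\{\beta\}$. Let $\omega$ be the linear functional that vanishes on $B_0$ and has $\omega(\beta)=\pm1$, with the sign chosen so that $\omega(d)\ge0$. Since $B$ is a basis of $Q$, Lemma \ref{L_split} applies to $\omega$.

Consider the pairs $(p,\gamma)$ in which $p$ is a realization of $x$ whose random matches are exactly those of $B_0$, and $\gamma$ is a root with
\[
\omega(\gamma)>0,\qquad p_\gamma=0.
\]
Such pairs exist by \eqref{E_omega}, because the interior point $x$ does not maximize $\omega$ on $Z_\Phi$, and all matches outside of $\ker\omega$ are deterministic. Choose a pair for which the integer $\omega(\gamma)$ is smallest.

We claim that $\omega(\gamma)=1$. If not, Lemma \ref{L_split} gives roots $\gamma_1,\gamma_2$ with $\gamma=\gamma_1+\gamma_2$ and $0<\omega(\gamma_i)<\omega(\gamma)$. They are distinct, since $\Phi$ is reduced. By minimality, $p_{\gamma_1}=p_{\gamma_2}=1$. Reverse the outcomes of the three matches $\gamma$, $\gamma_1$ and $\gamma_2$. The resulting tournament $p'$ still realizes $x$, has the same random matches, and has $p'_{\gamma_1}=0$. The pair $(p',\gamma_1)$ contradicts minimality, and the claim follows.

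Therefore $B_0\cup\{\gamma\}$ is a basis of $Q$, and
\[
d=\omega(d)\,\gamma+\sum_{\alpha\in B_0}c_\alpha\alpha
\]
for some real numbers $c_\alpha$. Raise $p_\gamma$ from $0$ to $t\omega(d)$, and add $tc_\alpha$ to $p_\alpha$ for each $\alpha\in B_0$. For small $t>0$ all probabilities remain in $[0,1]$, because $\omega(d)\ge0$ and the matches of $B_0$ are random. So $x+td$ lies in a cell with basis $B_0\cup\{\gamma\}$, which is the desired contradiction.
\end{proof}

The last ingredient is a criterion for recognizing simple systems. It goes back to Dynkin \cite{D52}.

\begin{lemma}\label{L_dynkin}
If $\Delta\subset\Phi$ is a basis of $Q$ and no difference of two of its elements is a root, then $\Delta$ is a simple system.
\end{lemma}

\begin{proof}
Distinct $\alpha,\beta\in\Delta$ have $\langle\alpha,\beta\rangle\le0$, since $\alpha-\beta$ is not a root. Every root has integer coordinates in the basis $\Delta$. Suppose that some root $\gamma$ has coordinates of both signs, and choose one for which the sum of their absolute values is smallest. Write $\gamma=\gamma_+-\gamma_-$, where $\gamma_\pm\ne0$ are non-negative combinations of disjoint subsets of $\Delta$. Then
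\[
\langle\gamma,\gamma_+\rangle=\langle\gamma_+,\gamma_+\rangle-\langle\gamma_-,\gamma_+\rangle>0,
\]
so $\langle\gamma,\alpha\rangle>0$ for some $\alpha\in\Delta$ that occurs in $\gamma_+$. Hence $\gamma-\alpha$ is a root, and minimality forces $\gamma_+=\alpha$. The same argument for $-\gamma$ shows that $\gamma_-\in\Delta$. But then $\gamma$ is a difference of two elements of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_main}]
By Lemma \ref{L_cover}, some basis $B\subset\Phi$ of $Q$ carries $x$. So does each of the $2^r$ bases $B'$ obtained by changing signs in $B$. By Lemmas \ref{L_inflate} and \ref{L_dynkin}, for each $B'$ there is a simple system that carries $x$ and whose cone contains $\cone(B')$. These simple systems are distinct, since the cone of a basis cannot contain a pair $\pm\alpha$. Their cones cover $V$, since the sets $\cone(B')$ do.

For sharpness, fix a simple system $\alpha_1,\ldots,\alpha_r$, with positive roots $\Phi^+$. For $0\le k\le r$, let $L_k$ be the span of $\alpha_1,\ldots,\alpha_k$. Let $M$ be the sum of the heights of the positive roots, and take $0<\eps<1/M$. Let $x$ be realized by the tournament that gives $\alpha_k$ probability $\eps^k$ and all other positive roots probability $0$. Then every realization $p$ of $x$ satisfies
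\[
\sum_{\alpha\in\Phi^+}p_\alpha\,\alpha=\sum_{k=1}^r\eps^k\alpha_k.
\]
Positive roots have non-negative integer coordinates, so $p_\alpha\le\eps^{k+1}$ for all $\alpha\in\Phi^+\setminus L_k$. In particular, $p_\alpha<1$ on $\Phi^+$. For $k\ge1$, the roots outside of $L_k$ contribute at most $M\eps^{k+1}<\eps^k$ to the coefficient of $\alpha_k$ on the left, and those in $L_{k-1}$ contribute nothing. Hence some match in $L_k\setminus L_{k-1}$ is random.

It follows that any simple system $\Delta$ that carries $x$ has the form $\{\delta_1,\ldots,\delta_r\}$, with $\delta_k\in L_k\setminus L_{k-1}$. A root in $L_k\setminus L_{k-1}$ is a combination of $\delta_1,\ldots,\delta_k$ whose last coefficient is non-zero. It is therefore positive for $\Delta$ exactly when it lies on the same side of $L_{k-1}$, within $L_k$, as $\delta_k$. So $\Delta$ is determined by $r$ choices of a side, and there are at most $2^r$ possibilities.
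\end{proof}

\begin{remark}
The edges at a vertex of $Z_\Phi$ form a simple system. Thus $Z_\Phi$ is a union of root lattice translates of the parallelepipeds that sit in its corners.

Landau's Theorem for $\Phi$ is a special case. Let $\rho=\frac12\sum_{\alpha\in\Phi^+}\alpha$ and $x\in Z_\Phi\cap(\rho+Q)$. Then $\sum_{\alpha\in\Phi^+}p_\alpha\alpha=x+\rho$ is in $Q$, so a realization that is deterministic outside of a basis of $Q$ has no random matches at all. This consequence is known. It is proved for types $B_n$, $C_n$ and $D_n$ in \cite{KMP}, and it follows in all types from Kostant's description \cite{K61} of the weights of the irreducible representation with highest weight $\rho$.
\end{remark}

\section{Signed graphs}\label{S_signed}

Now let $\Phi$ be $B_n$, $C_n$ or $D_n$, with $n\ge2$. A schedule $S\subset\Phi$ is a {\it signed graph} \cite{Z82} on $[n]$. The matches $\pm(e_i-e_j)$ and $\pm(e_i+e_j)$ are two possible {\it edges} between $i$ and $j$. In type $B_n$ there can also be {\it half-edges} $\pm e_i$, and in type $C_n$ there can be {\it loops} $\pm2e_i$. The lattice $Q$ is $\Z^n$ in type $B_n$, and otherwise consists of the integer vectors with even sum. All score sequences on $S$ lie in $\rho_S+Q$, where $\rho_S=\frac12\sum_{\alpha\in S^+}\alpha$.

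We represent a set of matches by choosing one root from each. Loops and pairs of parallel edges count as cycles. A cycle is {\it unbalanced} if its roots are linearly independent. Equivalently, it is a loop or has an odd number of edges of the form $\pm(e_i+e_j)$. A linearly independent set $F\subset\Phi$ is {\it primitive} if $\Z F=Q\cap\R F$, that is, if it extends to a basis of $Q$. This is the property of forests that lies behind the second half of Theorem \ref{T_forest}.

\begin{defn}
In type $B_n$, an {\it obstacle} is an unbalanced cycle, and its {\it links} are the half-edges of $S$ at its vertices. In types $C_n$ and $D_n$, an {\it obstacle} is a union of two vertex-disjoint unbalanced cycles, and its {\it links} are the edges of $S$ that join one cycle to the other.
\end{defn}

\begin{thm}\label{T_signed}
Let $S$ be a signed graph of type $B_n$, $C_n$ or $D_n$.
\begin{enumerate}
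\item Every point of $Z_S$ is carried by a primitive set if and only if every obstacle in $S$ has at least two links.
\item Every point of $Z_S\cap(\rho_S+Q)$ is a score sequence if and only if every obstacle in $S$ has at least one link.
\end{enumerate}
\end{thm}

When all matches have the form $\pm(e_i+e_j)$, the condition in (2) for type $D_n$ is the odd cycle condition of Fulkerson, Hoffman and McAndrew \cite{FHM65}. Its sufficiency in that case is due to them, and our proof of (2) follows their idea of rounding along two odd cycles and a joining edge.

In type $B_n$, regard the half-edges as edges to one extra vertex. By Lemma \ref{L_primitive} below, the primitive sets are then exactly the forests. The second statement in the next corollary is the answer to \cite[Problem 3.8(2)]{KS2}, which was open only in this type.

\begin{corollary}\label{C_B}
Let $S$ be a signed graph of type $B_n$. Every point of $Z_S$ is carried by a forest if and only if every unbalanced cycle has at least two vertices with half-edges. Every point of $Z_S\cap(\rho_S+\Z^n)$ is a score sequence if and only if every unbalanced cycle has at least one vertex with a half-edge.
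\end{corollary}

We first recall some standard linear algebra of signed graphs (cf.\ \cite{Z82,S91}).

\begin{lemma}\label{L_primitive}
Let $F\subset\Phi$ be linearly independent. Then each component of $F$ has at most one cycle, and $2y\in\Z F$ for all $y\in Q\cap\R F$. Moreover, $F$ is primitive if and only if it contains no obstacle.
\end{lemma}

\begin{proof}
A component with vertex set $K$ has at most $|K|$ roots, so it consists of a spanning tree and at most one more match. After changing the signs of some coordinates, the tree generates the lattice of vectors in $\Z^K$ with sum zero. The extra root, if any, then has sum $\pm1$ if it is a half-edge. Otherwise it has sum $\pm2$, and closes an unbalanced cycle. So a component without a cycle generates all integer vectors in its span, and a component with a cycle generates the vectors in $\Z^K$ with even sum. If $F$ has $c$ cycles, it follows that
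\[
(\Z^n\cap\R F)/\Z F\cong(\Z/2\Z)^c.
\]
This proves the claim about $2y$, and also the last claim in type $B_n$. In types $C_n$ and $D_n$, the lattice $Q\cap\R F$ has index $2$ in $\Z^n\cap\R F$ when $c\ge1$. Hence $F$ is primitive if and only if $c\le1$.
\end{proof}

Let $i$ be a vertex of an unbalanced cycle. Walking around the cycle from $i$, we can sign its roots so that they cancel at every other vertex. Their sum is non-zero, so it is $\pm2e_i$. Consequently, if $O=\{\alpha_1,\ldots,\alpha_k\}$ is an obstacle, then either root $\gamma$ of any link satisfies
\begin{equation}\label{E_link}
\gamma=\frac12\sum_{j=1}^k\sigma_j\alpha_j\qquad\text{for some }\sigma_1,\ldots,\sigma_k\in\{\pm1\}.
\end{equation}
Even if $O$ has no links in $S$, some $\gamma\in\Phi$ has this form. By {\it pushing $\gamma$ by $t$} we mean raising $p_\gamma$ by $t$ and subtracting $t\sigma_j/2$ from each $p_{\alpha_j}$. This does not change $x(p)$.

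\begin{proof}[Proof of Theorem \ref{T_signed}]
We start with sufficiency. If the random matches of a realization are linearly dependent, then we can move the probabilities along a dependence until one of them reaches $0$ or $1$. Hence a realization with the fewest random matches has independent random matches.

For (1), among the realizations of $x\in Z_S$ whose set $F$ of random matches is independent, choose one for which $F$ has the fewest cycles. Suppose that $F$ contains an obstacle $O$, and let $\gamma,\gamma'$ be two of its links. They are deterministic, by \eqref{E_link} and independence, so we can choose their signs to have $p_\gamma=p_{\gamma'}=0$. Since $\gamma\ne\gamma'$, their expansions \eqref{E_link} have opposite signs at some index $j$. The numbers $p_{\alpha_j}\pm1/2$ cannot both lie in $(0,1)$. So for one of the two links, say $\gamma$, there is a least $t\in(0,1]$ such that pushing $\gamma$ by $t$ makes some $\alpha\in O$ deterministic.

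After this push, the random matches lie in $(F\setminus\{\alpha\})\cup\{\gamma\}$, which is independent by \eqref{E_link}. The cycle through $\alpha$ has been destroyed. No cycle has been created, since $\gamma$ is a half-edge or joins two different components of $F$. This contradicts the choice of $F$. Hence $F$ contains no obstacle, and it is primitive by Lemma \ref{L_primitive}.

For (2), let $x\in Z_S\cap(\rho_S+Q)$, and choose a realization whose set $F\subset S^+$ of random matches is smallest. Since $\sum_{\alpha\in S^+}p_\alpha\alpha=x+\rho_S$ is in $Q$, so is $y=\sum_{\alpha\in F}p_\alpha\alpha$. Lemma \ref{L_primitive} gives $2y\in\Z F$, and so $p_\alpha=1/2$ for all $\alpha\in F$. If $F$ is non-empty, then $y\notin\Z F$. Thus $F$ is not primitive, and it contains an obstacle $O$. Take a link $\gamma$ of $O$, signed so that $p_\gamma=0$. Pushing $\gamma$ by $1$ makes every match in $O$ deterministic and creates no random match, which is a contradiction. Hence $F$ is empty.

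We turn to necessity. Let $\ell\in\{0,1\}$, and suppose that some obstacle has at most $\ell$ links. Among all such obstacles, choose $O=\{\alpha_1,\ldots,\alpha_k\}$ with the fewest vertices. If $C$ is a cycle of $O$, then $S$ has no further loop or edge within the vertex set of $C$. Indeed, an extra loop is an unbalanced cycle, as is a pair of parallel edges, and a chord divides $C$ into two cycles of which one is unbalanced. In each case we could replace $C$ with an unbalanced cycle on a proper subset of its vertices, without gaining any links.

The space $L=\R O$ is spanned by the vectors $e_i$ for the vertices $i$ of $O$. By the previous paragraph, the matches of $S\cap L$ are just those of $O$ and its links. Let $q$ be given by Lemma \ref{L_face}.

First suppose that $O$ has no link. Then $0$ has a unique realization on $S\cap L$, in which all $p_{\alpha_j}=1/2$. So every realization of $x(q)$ on $S$ is random on all of $O$. Therefore $x(q)$ is not a score sequence, and no primitive set carries it. However, if $\gamma\in\Phi$ has the form \eqref{E_link}, then $x(q)+\gamma$ is a score sequence on $S$, and so $x(q)\in\rho_S+Q$. Taking $\ell=0$, this proves necessity in (2).

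For (1), we take $\ell=1$, and it remains to consider the case that $O$ has exactly one link $\gamma$. Choose the signs of the $\alpha_j$ so that $\gamma=\frac12\sum_j\alpha_j$. Let $y\in Z_{S\cap L}$ be realized by $p_\gamma=0$ and $p_{\alpha_j}=3/4$ for all $j$. As $O$ is independent, every realization of $y$ on $S\cap L$ has
\[
p_{\alpha_j}=3/4-p_\gamma/2\in[1/4,3/4]\qquad\text{for all }j.
\]
So every realization of $x(q)+y$ is random on all of $O$, and no primitive set carries this point.
\end{proof}

\begin{remark}
The two halves of the Forest Theorem thus come apart for signed graphs. For example, the schedule $\{\pm e_1\pm e_2,\pm e_1\}$ satisfies (2) but not (1). When $S=\Phi$, Theorem \ref{T_main} gives much more than a primitive set. The random matches can be confined to a path through all $n$ teams and one more match at its end: a half-edge in type $B_n$, a loop in type $C_n$, or an edge parallel to the last one in type $D_n$.
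\end{remark}

\end{document}
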